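\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A Barrier Proof of Crystallographic Pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoffman and Mallet-Paret proved that for a bistable reaction diffusion equation on $\Z^2$, the pinning threshold is discontinuous in the horizontal direction, provided the standing wave at the threshold is unique and nondegenerate. We give a short proof, based on the maximum principle and one explicit barrier, which does not need nondegeneracy. The same argument shows that the discontinuity occurs precisely when the horizontal pinning interval has positive length. We also show that the hypothesis of Hoffman and Mallet-Paret holds on an open and dense set of nonlinearities.
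\end{abstract}

\section{Introduction}

This paper concerns fronts of the lattice differential equation
\begin{equation}\label{lde}
\dot u_{n,m}=(\Delta u)_{n,m}-f(u_{n,m},a),\qquad (n,m)\in\Z^2,
\end{equation}
where $(\Delta u)_{n,m}=u_{n+1,m}+u_{n-1,m}+u_{n,m+1}+u_{n,m-1}-4u_{n,m}$. The nonlinearity is a {\bf normal family}. This means that $f:[-1,1]\times(-1,1)\to\R$ is $C^2$ and, with a prime denoting $\partial/\partial u$,
\[
\begin{gathered}
f(\pm1,a)=f(a,a)=0,\qquad f'(\pm1,a)>0>f'(a,a),\\
f(\cdot,a)>0\text{ on }(-1,a),\qquad f(\cdot,a)<0\text{ on }(a,1),\qquad
\partial f/\partial a>0\text{ for }|u|<1.
\end{gathered}
\]
The standard example is $f(u,a)=(u^2-1)(u-a)$.

A {\bf traveling wave} $u_{n,m}=\phi(n\kappa+m\sigma-ct)$ in the direction $(\kappa,\sigma)\ne(0,0)$ has a profile satisfying
\begin{equation}\label{wave}
-c\phi'(\xi)=\phi(\xi+\kappa)+\phi(\xi-\kappa)+\phi(\xi+\sigma)+\phi(\xi-\sigma)-4\phi(\xi)-f(\phi(\xi),a).
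\end{equation}
We take as known the following facts \cite{MP1,MP2}, which are also the starting point of \cite{HMP}. For each $a$ and each direction there is exactly one $c$ for which \eqref{wave} has a nondecreasing solution with $\phi(\pm\infty)=\pm1$, and this solution is $C^1$ if $c\ne0$. The speed $c$ is continuous in $(a,\kappa,\sigma)$ and nondecreasing in $a$. For the direction with polar angle $\theta$ there are thresholds $-1\le a_-(\theta)\le a_+(\theta)\le1$ such that $c<0$ for $a<a_-(\theta)$, $c>0$ for $a>a_+(\theta)$, and $c=0$ otherwise. Continuity of $c$ gives
\begin{equation}\label{cp}
\limsup_{\theta\to\theta_0}a_+(\theta)\le a_+(\theta_0),\qquad
\liminf_{\theta\to\theta_0}a_-(\theta)\ge a_-(\theta_0).
\end{equation}
One speaks of {\bf pinning} in the direction $\theta_0$ if $a_-(\theta_0)<a_+(\theta_0)$, and of {\bf crystallographic pinning} if one of the inequalities \eqref{cp} is strict.

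Pinning on one-dimensional lattices was analyzed by Keener \cite{K}. Cahn, Mallet-Paret and Van Vleck \cite{CMV} found crystallographic pinning in all rational directions for a piecewise linear $f$, and Mallet-Paret \cite{MP2} extended this to nearby nonlinearities. A piecewise linear model on the hexagonal lattice is treated in \cite{FLLW}. For general $f$ the basic result is that of Hoffman and Mallet-Paret \cite{HMP}, which concerns $\theta_0=0$.

To state it, write $(Du)_n=u_{n+1}+u_{n-1}-2u_n$. A {\bf standing wave at} $a$ is a nondecreasing sequence $p=\{p_n\}_{n\in\Z}$ with
\[
(Dp)_n=f(p_n,a),\qquad \lim_{n\to\pm\infty}p_n=\pm1.
\]
By the facts above, one exists exactly when $a\in[a_-(0),a_+(0)]$. The hypotheses of \cite{HMP} are as follows.

\medskip\noindent{\bf Condition A.} Up to shifts of the index, there is exactly one standing wave $p$ at $a_+(0)$.

\medskip\noindent{\bf Condition B.} Condition A holds, and for every nonzero bounded solution $v$ of $(Dv)_n=f'(p_n,a_+(0))v_n$ the number
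\[
B=\frac12\sum_{n\in\Z}f''(p_n,a_+(0))v_n^3
\]
is nonzero.

\medskip
The main theorem of \cite{HMP}, Theorem 1.1 there, asserts that Condition B implies crystallographic pinning at $\theta_0=0$. We prove it under the weaker Condition A.

\begin{theorem}\label{main}
If Condition A holds, and in particular if Condition B holds, then
\[
\limsup_{\theta\to0}a_+(\theta)<a_+(0).
\]
\end{theorem}

The method gives two further results. The first identifies exactly when the phenomenon occurs. The second strengthens Theorem 1.2 of \cite{HMP}, where the set in question is shown to be residual.

\begin{theorem}\label{iff}
At $\theta_0=0$, both inequalities \eqref{cp} are strict if $a_-(0)<a_+(0)$, and both are equalities if $a_-(0)=a_+(0)$.
\end{theorem}

\begin{theorem}\label{gen}
Let $f_0$ be a normal family and let $C^2_+$ be the set of positive functions in $C^2[-1,1]$. The set of $\gamma$ for which $\gamma(u)f_0(u,a)$ satisfies Condition B is open and dense in $C^2_+$.
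\end{theorem}

Nonlinearities whose pinning interval collapses to a point are studied in \cite{HPS,HSV}. The vertical direction is covered by exchanging $n$ and $m$.

The proof in \cite{HMP} first shows that if the threshold does not jump, then \eqref{lde} has an equilibrium which increases to $p$ as $m\to\infty$. We keep this idea, in a simpler form. That equilibrium is then excluded in \cite{HMP} by means of resolvent positive operators, a center manifold, a shadowing lemma, and decay estimates for the reduced equation, with $B$ as the quadratic coefficient. We replace all of this by a comparison argument. Since waves move for $a>a_+(0)$, there is no strict subsolution at $a_+(0)$, and this forces $p$ to lie on a smooth curve $U(s)$ of supersolutions. Letting $s$ be a concave function of $m$ produces a supersolution in two dimensions, which keeps every equilibrium below $p$ away from $p$.

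The tools are classical. We use the sliding method \cite{BN}, and our barrier has the form of a shift plus a small constant, as in Fife and McLeod \cite{FM}; see \cite{HHV} for barriers of this kind on $\Z^2$. The view of the threshold as a saddle-node is familiar, see \cite{CB}. Lemma~\ref{pos} is an instance of the theorem of the alternative for linear inequalities, and the ordering argument in Lemma~\ref{order} is standard in Aubry--Mather theory \cite{Mo}. No lemma of \cite{HMP} is assumed.

Section 2 constructs the curve $U(s)$, Section 3 constructs the barrier, and Section 4 proves Theorem~\ref{main}. Theorems~\ref{iff} and \ref{gen} are proved in Sections 5 and 6, on which Theorem~\ref{main} does not depend.

\section{A Curve of Supersolutions}

From now on write $a_+=a_+(0)$ and $f(u)=f(u,a_+)$. We use that $a_+\in(-1,1)$. This is implicit in Condition A, and in fact always holds (Lemma~\ref{inside}). Extend $f$ to $\R$ by
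\[
f(u)=\alpha_\pm(u\mp1)e^{\beta_\pm(u\mp1)}\quad\text{for }\pm u>1,\qquad
\alpha_\pm=f'(\pm1),\quad \beta_\pm=\frac{f''(\pm1)}{2\alpha_\pm}.
\]
The extension is $C^2$, and it is negative exactly on $(-\infty,-1)\cup(a_+,1)$.

Let $\X$ be the Banach space of real sequences $u=\{u_n\}_{n\in\Z}$ having finite limits $u_{\pm\infty}$, with the supremum norm. Numbers are identified with constant sequences, and functions and inequalities are applied coordinatewise. The map
\[
F(u)=Du-f(u)
\]
is $C^2$ from $\X$ to itself.

\begin{lemma}\label{nosub}
No $q\in\X$ with $q_{-\infty}<a_+<q_\infty$ satisfies $\inf_nF(q)_n>0$.
\end{lemma}

\begin{proof}
Suppose that $F(q)\ge\eta>0$. Then $f(q_{\pm\infty})<0$, so $q_{-\infty}<-1$ and $q_\infty<1$. Also $f(q_n)<0$ at any maximum of $q$, so $\sup q<1$.

Choose $a\in(a_+,1)$ with $f(u,a)-f(u)<\eta$ on $[-1,1]$. Let $\phi$ be the profile for this $a$ in the direction $(1,0)$, so that $c>0$. The continuous function
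\[
\mu(t)=\inf_n\,\bigl(\phi(n+t)-q_n\bigr)
\]
is positive for large $t$, since $q_{-\infty}<-1$ and $\sup q<1$. It is negative for large $-t$, since some $q_n>-1$. Take $t$ with $\mu(t)=0$. The sequence $\phi(n+t)-q_n$ has positive limits as $n\to\pm\infty$, so it attains its infimum $0$ at some $n$. There \eqref{wave} gives
\[
0\ge-c\phi'(n+t)\ge(Dq)_n-f(q_n,a)>0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{pos}
Let $p\in\X$ satisfy $p_{\pm\infty}=\pm1$ and $F(p)\ge0$, and put $L=D-f'(p)$. Then $F(p)=0$, and $Lv=0$ for some $v\in\ell^1(\Z)$ with all $v_n>0$. Every bounded solution of $Lw=0$ is a multiple of $v$.
\end{lemma}

\begin{proof}
The subspace $\mathcal Y=\{Lw+tF(p)\mid w\in\X,\ t\in\R\}$ does not meet the open convex cone $\mathcal P=\{y\in\X\mid\inf y>0\}$. For if $y=Lw+tF(p)\in\mathcal P$, then
\[
F(p+\eps w)=(1-\eps t)F(p)+\eps y+o(\eps)
\]
lies in $\mathcal P$ for small $\eps>0$, contrary to Lemma~\ref{nosub}. By the Hahn--Banach theorem there is a bounded linear functional $\ell$ which vanishes on $\mathcal Y$ and is positive on $\mathcal P$. It is nonnegative on nonnegative sequences.

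Put $v_n=\ell(e_n)$, where $e_n$ is the $n$th unit vector. Then $v_n\ge0$, $\sum v_n\le\ell(1)$, and $(Lv)_n=\ell(Le_n)=0$. If some $v_n=0$, this equation gives $v_{n\pm1}=0$, hence $v=0$, and so $\ell$ vanishes on finitely supported sequences. As $f'(p)$ has positive limits, it follows that $\ell(f'(p))>0$. This is impossible, because $f'(p)=-L1\in\mathcal Y$. Thus all $v_n>0$.

Next, $0=\ell(F(p))\ge v_nF(p)_n$ for each $n$, so $F(p)=0$. Finally, if $w$ is bounded and $Lw=0$, then $v_nw_{n+1}-v_{n+1}w_n$ is independent of $n$ and tends to zero. Hence $w_n/v_n$ is constant.
\end{proof}

\begin{lemma}\label{curve}
Let $p$ be a standing wave at $a_+$ and let $v$ be as in Lemma~\ref{pos}. There are $C^2$ functions $U(s)\in\X$ and $g(s)\in\R$, defined for $s$ near $0$, such that
\[
F(U(s))=g(s)\le0,\qquad U(0)=p,\qquad U'(0)=v,\qquad U(s)_0=p_0+sv_0.
\]
\end{lemma}

\begin{proof}
Define $G:\X\times\R\to\X\times\R$ by $G(u,g)=(F(u)-g,\,u_0)$. Its derivative at $(p,0)$ is $T(w,t)=(Lw-t,\,w_0)$. If $T(w,t)=0$, then $t\sum v_n=\sum w_n(Lv)_n=0$. So $t=0$ and $w$ is a multiple of $v$, and $w_0=0$ gives $w=0$. Thus $T$ is injective.

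Choose $d\in\X$ with $\inf d>0$ and $d_n=f'(p_n)$ for large $|n|$. The operator $D-d$ is strictly diagonally dominant, hence invertible on $\X$ by a Neumann series. So $T$ is a finite rank perturbation of the isomorphism $(w,t)\mapsto((D-d)w,t)$, and $T$ is invertible by the Fredholm alternative.

By the inverse function theorem we may put $(U(s),g(s))=G^{-1}(0,p_0+sv_0)$. Since $T(v,0)=(0,v_0)$, we have $U'(0)=v$. Lemma~\ref{nosub} gives $g(s)\le0$ for small $|s|$.
\end{proof}

\section{A Barrier in the Half Plane}

The next result is the heart of the proof.

\begin{proposition}\label{barrier}
Let $p$ be a standing wave at $a_+$. Suppose that $-1\le x_{n,m}<p_n$ for all $n\in\Z$ and $m\ge0$, and that $\Delta x=f(x)$ for $m\ge1$. Then
\[
\limsup_{m\to\infty}x_{0,m}<p_0.
\]
\end{proposition}

\begin{proof}
Since $v_n>0$ and $f'(\pm1)>0$, we may replace $v$ by a large multiple so that, for some $\beta>0$,
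\begin{equation}\label{beta}
v_n+f'(p_n)\ge3\beta,\qquad n\in\Z.
\end{equation}
Let $U$ be the corresponding curve from Lemma~\ref{curve}, and define $\rho\in(0,1)$ by $\rho+\rho^{-1}-2=\beta$. For an integer $R\ge2$ and $0\le m\le R$, put
\[
h_m=\rho^m-\rho^R+\Bigl(1-\frac mR\Bigr)^2,\qquad
\eta_m=\beta\rho^m+\frac2{R^2}.
\]
Below, $C$ and the constants in $O(\cdot)$ are independent of $R$, $n$, $m$ and of the small parameter $\delta>0$. We have $0\le h_m\le2$, $h_R=0$ and $\eta_m\le C$. For $0<m<R$,
\begin{equation}\label{h}
(Dh)_m=\eta_m,\qquad (D\eta)_m\le\beta\eta_m,\qquad (h_{m\pm1}-h_m)^2\le C\eta_m,
\end{equation}
the last because $|h_{m\pm1}-h_m|\le\rho^{m-1}+2/R$. The barrier $W_m=\{W_{n,m}\}_{n\in\Z}$ is
\[
W_m=U(-\delta h_m)+\delta\eta_m,\qquad 0\le m\le R.
\]

We first check that $W$ is a strict supersolution. Let $0<m<R$. Expand $U$ about $-\delta h_m$, and use \eqref{h} and $U'(-\delta h_m)=v+O(\delta)$, to get
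\[
W_{m+1}+W_{m-1}-2W_m\le\delta\eta_m(-v+\beta+C\delta).
\]
Since $F(U)\le0$ and $U(-\delta h_m)=p+O(\delta)$, we also have
\[
F(W_m)\le f\bigl(U(-\delta h_m)\bigr)-f(W_m)\le\delta\eta_m(-f'(p)+C\delta).
\]
Adding these and using \eqref{beta}, we find $\delta_0>0$, independent of $R$, such that
\begin{equation}\label{super}
\Delta W-f(W)\le-\beta\delta\eta_m\le-\frac{2\beta\delta}{R^2}
\qquad\text{for }0<m<R,\quad 0<\delta\le\delta_0.
\end{equation}

Next consider $z=W-x$. It satisfies
\[
z_{n,m}\ge(p_n-x_{n,m})+\delta(\eta_m-2v_n)-C\delta^2.
\]
Fix $R$ and $m$. For all but finitely many $n$ we have $2v_n\le\eta_m/2$, and for the remaining $n$ the first term is positive. Hence $\inf_nz_{n,m}>0$ for all sufficiently small $\delta>0$. When $m=0$ the required smallness does not depend on $R$, because $\eta_0>\beta$. When $m=R$ no smallness is required, because $W_R=p+\delta\eta_R$. After decreasing $\delta_0$, still independently of $R$, we therefore have
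\begin{equation}\label{bdry}
\inf_nz_{n,0}>0,\qquad\inf_nz_{n,R}>0\qquad\text{for }0<\delta\le\delta_0.
\end{equation}

Now we slide. Let $\mu(\delta)$ be the infimum of $z$ over the strip $0\le m\le R$. It is continuous in $\delta$, and we have just seen that it is positive for small $\delta>0$. Suppose that $\mu(\delta)=0$ for some $\delta\in(0,\delta_0]$. Then $z\ge0$, and by \eqref{bdry} $z$ takes arbitrarily small values at points with $0<m<R$. At such points
\[
\Delta W-f(W)=\Delta z-\bigl(f(x+z)-f(x)\bigr)\ge-Cz,
\]
which contradicts \eqref{super}. Thus $\mu(\delta_0)>0$. For $n=0$ this says
\[
x_{0,m}<p_0-\delta_0v_0h_m+\delta_0\eta_m,\qquad 0\le m\le R.
\]
Letting $R\to\infty$ and then $m\to\infty$ gives $\limsup x_{0,m}\le p_0-\delta_0v_0$.
\end{proof}

\section{The Proof of Theorem \ref{main}}

\begin{proposition}\label{fill}
Suppose that $\limsup_{\theta\to0}a_+(\theta)=a_+$. Then for every $b\in(-1,1)\setminus\{a_+\}$ there is a standing wave $p$ at $a_+$ with $p_0=b$.
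\end{proposition}

\begin{proof}
Take $\theta_j\to0$, $\theta_j\ne0$, with $a_j=a_+(\theta_j)\to a_+$, and put $\eps_j=|\tan\theta_j|$. Equation \eqref{wave} is unchanged by $\sigma\mapsto-\sigma$. So for large $j$, after rescaling $\xi$, we have a nondecreasing profile $\phi_j$ with $c=0$, $a=a_j$ and direction $(1,\eps_j)$. Then
\[
x^j_{n,m}=\phi_j\bigl(n+\eps_j(m+m_j)\bigr)
\]
solves $\Delta x^j=f(x^j,a_j)$, and we choose $m_j\in\Z$ so that $x^j_{0,0}\le b\le x^j_{0,1}$. A subsequence converges pointwise to a solution of $\Delta x=f(x)$ satisfying
\[
x_{0,0}\le b\le x_{0,1},\qquad x_{n,m}\le x_{n,m+1},\qquad x_{n-1,m'}\le x_{n,m}
\]
for all $n,m,m'$. The last inequality holds because $\eps_j(m'-m)\le1$ for large $j$.

Let $p_n=\lim_{m\to\infty}x_{n,m}$. Then $F(p)=0$ and $p_{n-1}\le x_{n,m}\le p_n$, so $p$ is nondecreasing and $p_{-1}\le b\le p_0$. The limits $p_{\pm\infty}$ are zeros of $f$ and $b$ is not, so $p_{-\infty}<b<p_\infty$. If either limit were $a_+$, then $Dp=f(p)$ would not change sign, and the bounded sequence $p$ would be convex or concave on $\Z$, hence constant. Thus $p_{\pm\infty}=\pm1$, and $p$ is a standing wave.

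Since $x_{0,m}\to p_0$, Proposition~\ref{barrier} shows that the nonnegative function $p_n-x_{n,m}$ vanishes somewhere. At any zero we have $\Delta(p-x)=f(p)-f(x)=0$, so the four neighbors are zeros too. Hence $x_{n,m}=p_n$ everywhere, and $x_{0,0}\le b\le x_{0,1}$ gives $p_0=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under Condition A the standing waves at $a_+$ take only countably many values. By Proposition~\ref{fill}, the first inequality in \eqref{cp} cannot be an equality at $\theta_0=0$.
\end{proof}

\section{Pinning: The Proof of Theorem \ref{iff}}

Three elementary remarks are used in this section and the next. Standing waves take values in $(-1,1)$, since $p_n=\pm1$ forces $p_{n-1}=p_{n+1}=p_n$. If standing waves converge pointwise to a standing wave, then by monotonicity they converge uniformly. Finally, replacing $f(u,a)$ by the normal family $-f(-u,-a)$ replaces $a_\pm(\theta)$ by $-a_\mp(\theta)$.

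\begin{lemma}\label{inside}
We have $-1<a_-(0)\le a_+(0)<1$. The bounds are uniform over the families $\gamma(u)f(u,a)$ with $\gamma$ between two fixed positive constants.
\end{lemma}

\begin{proof}
Suppose that $a>0$ and $c\le0$ in the direction $(1,0)$. Then $q_n=\phi(n)$ and $d_n=q_{n+1}-q_n\ge0$ satisfy
\[
d_n-d_{n-1}\ge f(q_n,a)\ge f(q_n,0).
\]
Let $k$ be the first index with $q_k>a$. For $n\ge k$ we have $d_n\le1-a$. For $n<k$ we have $f(q_n,a)\ge0$, so
\[
d_n\le d_{k-1}\le1-a+\max_{[a,1]}|f(\cdot,0)|.
\]
Thus if $a$ is close to $1$, all the steps $d_n$ are small. But then some $q_n$ lies in $[-\frac23,-\frac13]$, where $d_n\ge f(q_n,0)$ is bounded away from zero. This bounds $a_+(0)$ away from $1$, with the stated uniformity. The bound on $a_-(0)$ follows by symmetry.
\end{proof}

\begin{lemma}\label{order}
Two distinct standing waves at $a_+$ are strictly ordered. In particular, each is strictly increasing.
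\end{lemma}

\begin{proof}
For standing waves $p$ and $q$, the sequence $r=\max\{p,q\}$ satisfies $F(r)\ge0$, so $F(r)=0$ by Lemma~\ref{pos}. If $r-p\ge0$ vanishes at one site, the equation makes it vanish at the neighbors, and so everywhere. Thus either $q\le p$, or $q_n>p_n$ for all $n$. Exchanging $p$ and $q$ gives the first claim, and comparing $p$ with its shift gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
If $a_-(0)=a_+(0)$, then \eqref{cp} and $a_-(\theta)\le a_+(\theta)$ show that both thresholds are continuous at $0$.

Suppose that $a_-(0)<a_+$. By symmetry it is enough to treat the first inequality in \eqref{cp}. A standing wave $q$ at $a_-(0)$ has $F(q)_n<0$ for all $n$. As $f'(\pm1)>0$, the same is true of $r=q+\eta$ for small $\eta>0$. Divide the standing waves at $a_+$ into the set $\mathcal S_-$ of those with $p\le r$ and the set $\mathcal S_+$ of the others. Both sets are nonempty, as one sees by shifting. By Lemma~\ref{order}, both are totally ordered and $\mathcal S_-$ lies below $\mathcal S_+$. Hence $p^-=\sup\mathcal S_-$ and $p^+=\inf\mathcal S_+$ are standing waves, and are uniform limits of elements of $\mathcal S_-$ and $\mathcal S_+$ respectively.

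We have $p^-\le r$, and equality at a site $n$ would give $0=F(p^-)_n\le F(r)_n<0$. Since $r-p^-$ tends to $\eta$ at both ends, $\inf(r-p^-)>0$. So $p^-$ is not a uniform limit of elements of $\mathcal S_+$, and therefore $p^-_0<p^+_0$. No standing wave at $a_+$ has $p_0\in(p_0^-,p_0^+)$, and Proposition~\ref{fill} completes the proof.
\end{proof}

\section{Genericity: The Proof of Theorem \ref{gen}}

Let $f=\gamma f_0$, let $p$ be a standing wave at $a_+$, and define $B$ using the positive $v$ of Lemma~\ref{pos}. By that lemma, whether $B$ vanishes does not depend on the choice of kernel element. Differentiating $F(U(s))=g(s)$ twice gives $LU''(0)-f''(p)v^2=g''(0)$, and summing against $v$ gives
\begin{equation}\label{gB}
g''(0)\sum_nv_n=-2B.
\end{equation}
As $g\le0=g(0)$, we have $B\ge0$.

\begin{proof}[Proof of Theorem \ref{gen}]
We first prove density. Choose $k$ with $p_{k+1}<a_+$, and a smooth function $\psi$ which is positive on $(p_{k-1},p_{k+1})$ and zero elsewhere. For $t>0$ put
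\[
\tilde f(u,a)=\bigl(1+t(u-p_k)^2\psi(u)\bigr)f(u,a).
\]
Then $p$ is a standing wave of $\tilde f$ at $a_+$, so the upper threshold $\tilde a_+$ of $\tilde f$ is at least $a_+$. Hence
\begin{equation}\label{chain}
\tilde f(u,\tilde a_+)\ge\tilde f(u,a_+)\ge f(u),\qquad |u|\le1.
\end{equation}
Any standing wave $q$ of $\tilde f$ at $\tilde a_+$ thus has $F(q)\ge0$, and so $F(q)=0$ by Lemma~\ref{pos}. Equality therefore holds throughout \eqref{chain} at each $u=q_n$. It follows that $\tilde a_+=a_+$ and that $q$ takes no value in $(p_k,p_{k+1})$. So $q$ cannot lie strictly between consecutive shifts of $p$, and by Lemma~\ref{order} it is a shift of $p$. This is Condition A for $\tilde f$. The operator $L$ is unchanged, while $B$ becomes $B+t\psi(p_k)f(p_k)v_k^3>0$. Thus $\tilde f$ satisfies Condition B for every $t>0$.

For openness, let $f=\gamma f_0$ satisfy Condition B and let $\gamma_j\to\gamma$ in $C^2$. It suffices to verify Condition B for $\gamma_jf_0$ along a subsequence. By Lemma~\ref{inside} we may assume that the upper thresholds $a_j$ of these families converge to some $\bar a\in(-1,1)$. Put $f_j=\gamma_jf_0(\cdot,a_j)$. With the extension of Section 2, $f_j\to f(\cdot,\bar a)$ in $C^2$ on bounded intervals.

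If $\bar a<a_+$, then $Dp-f(p,\bar a)$ is positive at every site. As $f'(\pm1,\bar a)>0$, the sequence $q=p-\eta$ has $\inf(Dq-f(q,\bar a))>0$ for small $\eta>0$. The same then holds with $f_j$ for large $j$, contrary to Lemma~\ref{nosub}. Thus $\bar a\ge a_+$.

Fix $b\in(-1,1)$ different from $\bar a$ and from every $p_n$, and normalize standing waves by shifting so that $p_{-1}\le b<p_0$. Let $p^j$ be any normalized standing waves for $f_j$. As in the proof of Proposition~\ref{fill}, each pointwise subsequential limit of $p^j$ is a standing wave of $f$ at $\bar a$. Hence $\bar a=a_+$, and by Condition A the limit is $p$. So $p^j\to p$ uniformly, however the $p^j$ are chosen.

The maps $G_j(u,g)=(Du-f_j(u)-g,\,u_0)$ converge in $C^2$ near $(p,0)$ to the map $G$ of Lemma~\ref{curve}. For large $j$ they are therefore invertible on a fixed neighborhood of $(p,0)$, and the curves $(U_j(s),g_j(s))=G_j^{-1}(0,p_0+sv_0)$ converge in $C^2$ to $(U,g)$ on a fixed interval about $0$. By \eqref{gB} we may shrink the interval so that $g_j''<0$ on it for large $j$. Also $g_j\le0$ there by Lemma~\ref{nosub}, so $g_j$ has at most one zero. For large $j$, every normalized standing wave for $f_j$ equals $U_j(s)$ at a zero $s$ of $g_j$, and Condition A follows. Near this zero, $(U_j,g_j)$ is the curve of Lemma~\ref{curve} for $f_j$, up to an affine change of parameter. So \eqref{gB} and $g_j''<0$ give Condition B.
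\end{proof}

\end{document}
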